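# Nice pseudo-Riemannian nilsolitons without a hammer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Rossi gave a criterion for a nice nilpotent Lie algebra to carry a diagonal nilsoliton metric of given signature, and used it to classify the signatures in dimension at most 7. Their classification uses a computer program, elimination, and the discriminants of three cubics with parameters. We prove the criterion directly from the Ricci formula, and we prove the classification by hand. Apart from a table of linear identities, the proof uses only the intermediate value theorem and the fact that a singular 2×2 matrix with nonzero total is determined by its row and column sums. It also corrects one case of the classification.

## 1. Known results and what is new

A metric on a nilpotent Lie algebra 𝔤 is a *nilsoliton* if Ric = λ Id + D for a derivation D. For Riemannian metrics and nice bases, Payne [P1] wrote this as a linear system, and Nikolayevsky [N] showed that a nilsoliton exists exactly when the system has a positive solution. The Riemannian classification is due to Will [W] in dimension 6 and Fernández-Culma [F] in dimension 7.

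For arbitrary signature, the main result of Conti and Rossi [CR] has two parts:

- a criterion valid in all dimensions (their Theorem 1.5 and Corollary 1.6);
- the resulting complete classification in dimension at most 7 (their Theorems 2.1 and 2.9).

These are Theorems A and B below. I know of no proof other than theirs. Numbering refers to the arXiv version of [CR].

Our proof of Theorem A has the same underlying idea as theirs, but it also proves the three auxiliary results that they quote. The substantial simplification is in Theorem B.

| Case | In [CR] | Here |
|---|---|---|
| Most isolated algebras | A program solves the equations | One linear identity each (§4) |
| 741:6, 7421:14, 7431:13 | Three separate systems, two cubic discriminants, sample values, root tracking | One inequality (§5) |
| 754321:9, 75421:4, 74321:12 | A cubic discriminant, case distinctions, a second system | The range of one parameter-free function (§6) |

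We use two outside facts. One is the standard Ricci formula for nilpotent metric Lie algebras. The other is the list of nice nilpotent Lie algebras from [CR1], which is needed even to state Theorem B. No lemma of [CR] is used.

The partial lists in dimensions 8 and 9 in [CR] are further applications of the criterion. I do not recompute them.

## 2. Statements

A basis e₁,…,eₙ of a real nilpotent Lie algebra is *nice* if:

- each [eᵢ,eⱼ] is a multiple of a basis vector;
- for each j and k, at most one [eᵢ,eⱼ] has a nonzero eₖ-component.

A *bracket* is a triple h = ijk with i < j and $[e_i,e_j]=c_he_k$, $c_h\ne0$. Its *root* is $r_h=e_k-e_i-e_j\in\mathbb R^n$. The m×n *root matrix* M has the roots as rows. Write **1** for an all-ones vector, so that M**1** = −**1**.

Let ν be the Euclidean orthogonal projection of **1** onto ker M, and let N = diag ν.

A diagonal metric has $\langle e_i,e_i\rangle=g_i\neq0$. Its *signature* is the vector $\delta\in\mathbb Z_2^n$ with $\operatorname{sign}g_i=(-1)^{\delta_i}$. We write δ as the string of indices with δᵢ = 1, and 0 for the positive definite signature. Put
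$$x_h(g)=c_h^2\,\frac{g_k}{g_ig_j}\qquad(h=ijk).$$

**Theorem A.** *N is a Nikolayevsky derivation: it is a semisimple derivation, and tr(ND) = tr D for every derivation D. For λ ∈ ℝ and a diagonal metric g, the following are equivalent:*

1. *Ric − λ Id is a derivation;*
2. *Ric = λ(Id − N);*
3. *x = x(g) satisfies* (K) *below.*

*Such a metric exists with signature δ if and only if some $x\in\mathbb R^m$ satisfies:*

- **(K)** $MM^Tx=-2\lambda\mathbf 1$;
- **(H)** $x_h\ne0$ *for all h;*
- **(L)** $\operatorname{sign}x_{ijk}=(-1)^{\delta_i+\delta_j+\delta_k}$ *for all brackets;*
- **(P)** $\prod_h (x_h/c_h^2)^{\alpha_h}=1$ *for all α in one, equivalently every, basis of* $\ker M^T$ *consisting of integer vectors.*

Since $\ker MM^T=\ker M^T$, condition (K) is equivalent to its form in [CR], namely $x\in-2\lambda b+\ker M^T$ where $MM^Tb=\mathbf 1$.

Let S be the set of signatures of diagonal metrics with Ric = −½(Id − N). Let
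$$\Gamma=\{\delta\in\mathbb Z_2^n:\ \delta_i+\delta_j+\delta_k=0\text{ for every bracket }ijk\}.$$
Condition (L) depends only on δ + Γ. So S = R + Γ for a set R of coset representatives.

We take the irreducible nonabelian nice nilpotent Lie algebras of dimension at most 7 from [CR1], with the names and bases used in [CR]. Their brackets are all listed in §5, §6 and the Appendix. The structure constants are ±1, except for two constants in each of four families with a parameter a ≠ 0, 1. The variants "a" and "b" of a name differ only in signs, which Theorem A does not see, so we drop these suffixes.

**Theorem B.** *For each of these algebras N ≠ 0, and R = {0} with the following exceptions.*

*(i) S is empty for* 754321:5, 754321:6, 754321:7, 75421:6, 74321:11, 74321:15, 7431:2, 7431:6, 741:3, 741:4, 731:8, 731:16 *and* 731:18.

*(ii) R = {δ} in these twelve cases:*

| Algebra | δ | Algebra | δ | Algebra | δ |
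|---|---|---|---|---|---|
| 74321:7 | 3 | 7421:13 | 13467 | 732:5 | 34 |
| 74321:10 | 12357 | 742:7 | 24 | 731:21 | 12347 |
| 7431:4 | 12356 | 742:14 | 35 | 731:23 | 126 |
| 7421:9 | 5 | 742:15 | 134 | 731:24 | 125 |

*(iii) R = {0, 125} for* 75421:4, *and R = {0, 135} for* 74321:12.

*(iv) For the families, R consists of 0 and the following:*

| Family | Further representatives |
|---|---|
| 741:6 | 4 if a > 0; 5 if a < 1; 6 if a ∉ [0,1] |
| 7421:14 | 136 if a > 0; 5 if a < 1; 134 if a ∉ [0,1] |
| 7431:13 | 135 if a > 0 |
| 754321:9 | 146 if a > 0; 234 if a < 1; 2456 if a > ½; 1345 if a < ½; 125 if −μ ≤ 2a−1 ≤ μ |

*Here* $\mu=\frac14\sqrt{123\sqrt{41}-767}$.

This is the content of Tables 1, 4, 5 and 6 of [CR], with two corrections to Table 4 of the arXiv version. For 7421:14 with 0 < a < 1, that table repeats the entry for a < 0, and the coset 134 + Γ should be 136 + Γ. For 741:6, the entry "1235" is a misprint for 1237.

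## 3. Proof of Theorem A

The map diag v is a derivation exactly when vₖ = vᵢ + vⱼ for all brackets, that is, when Mv = 0. In particular N is a derivation.

Let D be any derivation and ijk a bracket. By niceness, the eₖ-component of D[eᵢ,eⱼ] = [Deᵢ,eⱼ] + [eᵢ,Deⱼ] reads $D_{kk}=D_{ii}+D_{jj}$. So the diagonal v of D lies in ker M, an observation I recall from [DL]. Hence
$$\operatorname{tr}(ND)=\nu\cdot v=\mathbf 1\cdot v=\operatorname{tr}D.$$

In any orthogonal basis, the Ricci tensor of a nilpotent metric Lie algebra is [CR2, Proposition 2.1]
$$\operatorname{ric}(u,w)=\frac12\sum_{i<j}\frac{\langle[e_i,e_j],u\rangle\langle[e_i,e_j],w\rangle}{g_ig_j}-\frac12\sum_j\frac{\langle[u,e_j],[w,e_j]\rangle}{g_j}.$$
If u and w are distinct basis vectors, the two niceness conditions kill the two sums term by term. The diagonal terms give Ric = diag ρ, where $\rho=\frac12M^Tx(g)$.

So statement 1 says M(ρ − λ**1**) = 0, which is (K). In that case ρ − λ**1** equals its own projection onto ker M. Since ρ ⊥ ker M, this projection is −λν, which gives statement 2. Clearly 2 implies 1.

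Finally, write $g_i=(-1)^{\delta_i}e^{v_i}$. A vector x equals x(g) for some v exactly when (H) and (L) hold and
$$\bigl(\log(|x_h|/c_h^2)\bigr)_h\in\operatorname{im}M=(\ker M^T)^\perp .$$
This is (P) with absolute values. Under (L), the product in (P) has sign $(-1)^{\alpha\cdot M\delta}=1$, where δ is lifted to an integer vector. So the absolute values may be dropped. ∎

**Normalisation.** Scaling g by a positive constant preserves its signature. So to compute S we may take λ = −d/2 for any d > 0. Then (K) says that the numbers
$$\theta_i=d+\sum_{h\text{ with result }i}x_h-\sum_{h\text{ with argument }i}x_h \tag{1}$$
satisfy θᵢ + θⱼ = θₖ for every bracket ijk. When this holds, N = diag(θ)/d. In every case below θₙ > d, so N ≠ 0.

## 4. Squares

Let A be a 2×2 matrix with row sums Rᵢ, column sums Cⱼ and total T. Expanding gives
$$R_iC_j-TA_{ij}=\pm\det A. \tag{2}$$
So if T ≠ 0, exactly one matrix with these row and column sums is singular, namely (RᵢCⱼ/T). This is the classical formula for independence in a contingency table.

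A *square* is a relation $r_p+r_q=r_u+r_v$ among four distinct brackets. Such relations also appear in Payne's work on aligned pairs [P2]. We regard a square as an element of $\ker M^T$.

**Lemma 1.** *Suppose that all $c_h=\pm1$ and that $\ker M^T$ is spanned by pairwise disjoint squares, possibly none. Let x be any solution of* (K) *that is positive on the brackets of these squares. Then δ ∈ S if and only if this x satisfies* (H) *and* (L).

*Proof.* Arrange the entries of each square as $\begin{pmatrix}x_p&x_u\\x_v&x_q\end{pmatrix}$. The solutions of (K) are obtained by replacing each such matrix with any matrix having the same row and column sums, and keeping all other entries. Condition (P) says that the new matrices are singular. By (2) there is exactly one such choice, and its entries RᵢCⱼ/T are positive. The resulting vector therefore has the same zeros and signs as x. ∎

The Appendix gives such an x for every algebra not treated in §5 or §6. We read off S from its signs.

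- **All entries positive.** Then S = Γ.
- **A zero entry.** Then S is empty. This happens for 7431:2, 741:3, 741:4, 731:8, 731:16 and 731:18.
- **The algebra 7431:6.** Each index occurs an even number of times in the brackets 145, 246, 136, 235. So (L) forces
$$x_{145}\,x_{246}\,x_{136}\,x_{235}>0. \tag{3}$$
The listed x violates this, so S is empty.
- **The remaining twelve rows.** Each has exactly one negative entry. For the δ in Theorem B(ii), the sum δᵢ + δⱼ + δₖ is odd on exactly that bracket. So S = δ + Γ.

## 5. Three families at once

**Lemma 2.** *Let w₁, w₂, w₃, C > 0, σ ≥ 0 and ε ∈ {±1}³. The system*
$$y_1+y_2+y_3=C,\qquad y_i(y_i+\sigma)=\tau w_i^2,\qquad\tau\neq0$$
*has a solution (y, τ) with sign yᵢ = εᵢ if and only if Σεᵢwᵢ > 0. In every solution, yᵢ and yᵢ + σ have the same sign.*

*Proof.* Put η = σ/2 and uᵢ = yᵢ + η. The equations become $u_i^2=\eta^2+\tau w_i^2$ and Σuᵢ = C + 3η. If τ < 0, then Σuᵢ ≤ 3η, which is impossible. So τ = t² with t > 0. Then |uᵢ| > η, so yᵢ and yᵢ + σ both have the sign of uᵢ. It remains to solve
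$$F(t):=\sum_i\varepsilon_i\sqrt{\eta^2+t^2w_i^2}=C+3\eta .$$
For t ≥ 0 we have $|F(t)-t\sum\varepsilon_iw_i|\le3\eta$. If Σεᵢwᵢ ≤ 0, then F ≤ 3η and there is no solution. Otherwise F(0) ≤ 3η and F(t) → ∞, so there is one. ∎

Each of the following families has three pairs of brackets whose roots sum to e₇ − e₁ − e₂ − e₃.

| Family | Pair 1 | Pair 2 | Pair 3 | Other brackets | σ | C | d |
|---|---|---|---|---|---|---|---|
| 741:6 | 347, 124 | 135, 257 | 236, 167 | none | 0 | 1 | 2 |
| 7421:14 | 347, 124 | 135, 257 | 236, 167 | x₁₄₆ = 4 | 1 | 7 | 19 |
| 7431:13 | 347, 124 | 136, 267 | 235, 157 | x₁₄₅ = x₂₄₆ = 2 | 1 | 3 | 11 |

Up to sign, c₁₂₄ is 1 − a, the first bracket of pair 2 has constant a, and all other constants are 1.

The kernels of M have dimensions 3, 2 and 1 respectively. So in each case $\ker M^T$ has dimension 2 and is spanned by the differences of the pairs. By (1), the solutions of (K) are the vectors with entries (yᵢ, yᵢ + σ) on pair i, where Σyᵢ = C, and with the other entries as shown.

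Conditions (H) and (P) are now the system of Lemma 2 with w = (|1−a|, |a|, 1). The all-positive sign pattern always occurs. The triangle inequality excludes two or more negative pairs. A single negative pair occurs as follows:

- pair 1, exactly when |1−a| < |a| + 1, that is, a > 0;
- pair 2, exactly when |a| < |1−a| + 1, that is, a < 1;
- pair 3, exactly when 1 < |a| + |1−a|, that is, a ∉ [0,1].

For 741:6, these three patterns satisfy (L) with δ = 4, 5, 6 respectively. For 7421:14, they satisfy it with δ = 136, 5, 134. For 7431:13, the first satisfies (L) with δ = 135, and the other two violate (3). This proves the first three lines of Theorem B(iv).

## 6. The algebras graded by 1, …, 7

### The family 754321:9

This family has all nine brackets ijk with i < j and k = i + j ≤ 7. Up to sign, c₁₄₅ = a, c₁₂₃ = 1 − a, and the other constants are 1.

Here ker M is spanned by (1,…,7). So $\ker M^T$ has dimension 3, with basis given by the relations
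$$r_{134}+r_{246}=r_{235}+r_{156},\qquad r_{145}+r_{257}=r_{246}+r_{167}=r_{123}+r_{347}.$$
Take d = 5. The following vectors give θᵢ = i in (1), so they are all the solutions of (K):
$$\begin{gathered}x_{145}=x_{257}=p,\qquad x_{123}=x_{347}=q,\qquad x_{235}=x_{156}=y,\\ x_{134}=2-y,\qquad x_{246}=z,\qquad x_{167}=2-s.\end{gathered}\tag{4}$$
Here p, q, y are free, s = p + q and z = 3 − s − y. Condition (P) reads
$$(2-y)z=y^2,\qquad p^2=a^2z(2-s),\qquad q^2=(1-a)^2z(2-s). \tag{5}$$

The matrix $\begin{pmatrix}2-y&y\\y&z\end{pmatrix}$ has row and column sums 2 and 3 − s. By (2), the first equation in (5) is equivalent to s ≠ 5 together with
$$2-y=\frac4{5-s},\qquad y=\frac{2(3-s)}{5-s},\qquad z=\frac{(3-s)^2}{5-s}.$$
Given (H), the other two equations say that
$$z(2-s)=t^2,\qquad p=\varepsilon|a|t,\qquad q=\varepsilon'|1-a|t$$
for some t > 0 and signs ε, ε′. Now z(2−s) > 0 holds exactly when s < 2 or s > 5. In both ranges y > 0. The entries x₁₃₄, x₂₄₆, x₁₆₇ are positive when s < 2 and negative when s > 5.

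The only remaining condition is s = p + q, which becomes
$$\kappa:=\varepsilon|a|+\varepsilon'|1-a|=\varphi(s),\qquad \varphi(s)=\frac{s}{|3-s|}\sqrt{\frac{5-s}{2-s}}.$$
The function φ does not involve a, so we need only its range. Expanding gives
$$\varphi^2-1=\frac{3(s-1)(s-6)}{(s-3)^2(s-2)}. \tag{6}$$

**On s < 2 the range is (−1, ∞).** By (6), φ² < 1 for s ≤ 0, so φ > −1 throughout. The limits at −∞ and at 2 are −1 and +∞.

**On s > 5 the range is (0, μ], and μ > 1.** Here φ is positive, has limits 0 and 1 at the two ends, and exceeds 1 for s > 6. So it attains a maximum greater than 1. The logarithmic derivative of φ² is
$$\frac3{(s-5)(s-2)}-\frac6{s(s-3)},$$
which vanishes when s² − 11s + 20 = 0. The only root above 5 is s = (11 + √41)/2, where φ² = (123√41 − 767)/16 = μ².

It remains to apply (L). The signature 234 makes exactly the two entries p negative. The signature 146 does the same for q, and 125 does so for x₁₃₄, x₂₄₆, x₁₆₇. Adding these modulo 2 gives all the cases:

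| (ε, ε′) | κ | s < 2: need κ > −1 | s > 5: need 0 < κ ≤ μ |
|---|---|---|---|
| (+,+) | $\max(1,\lvert 2a-1\rvert)$ | always; δ = 0 | $\lvert 2a-1\rvert\le\mu$; δ = 125 |
| (+,−) | $\lvert a\rvert-\lvert 1-a\rvert$ | a > 0; δ = 146 | a > ½; δ = 2456 |
| (−,+) | $\lvert 1-a\rvert-\lvert a\rvert$ | a < 1; δ = 234 | a < ½; δ = 1345 |
| (−,−) | at most −1 | never | never |

This completes Theorem B(iv).

### The last eight algebras

After relabelling the basis, each remaining algebra has a subset of the same nine brackets. Its structure constants are ±1.

| Algebra | New labels of e₁,…,e₇ | Missing brackets | Condition in (4) |
|---|---|---|---|
| 754321:5 | unchanged | 235, 246 | y = z = 0 |
| 74321:11 | 1,2,6,3,4,5,7 | 156, 246 | y = z = 0 |
| 754321:6 | unchanged | 257 | p = 0 |
| 75421:6 | 2,1,3,5,4,6,7 | 145 | p = 0 |
| 754321:7 | unchanged | 347 | q = 0 |
| 74321:15 | 1,3,2,4,5,6,7 | 123 | q = 0 |
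| 75421:4 | unchanged | 145, 257 | p = 0 |
| 74321:12 | 1,3,2,4,5,6,7 | 123, 347 | q = 0 |

In each row, some vector (4) vanishes on the missing brackets, and so solves (K) for that algebra with θᵢ = i. All solutions of (K) have the same θ. Extended by zero, they are therefore exactly the vectors (4) satisfying the condition shown.

In the first six rows, a missing bracket has the same entry in (4) as a bracket that is present. So (H) fails and S is empty. Together with §4, this proves (i).

In the last two rows, (P) is the system (5) with a = 0 and a = 1 respectively. So κ = ±1. The value −1 lies in neither range of φ, and the value 1 lies in both. Hence R = {0, 125} in the new labels, which is (iii).

This completes the proof of Theorem B. ∎

## Appendix. Linear data for Lemma 1

Each row gives the brackets, a solution x of (K) in the same order, the number d, and any squares. The notation [16=45] means that the first and sixth roots have the same sum as the fourth and fifth.

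A row is checked in two steps:

1. Compute θ from (1), and verify θᵢ + θⱼ = θₖ on each bracket.
2. Solve vₖ = vᵢ + vⱼ by substitution from left to right, and verify that m − n + dim ker M is the number of squares listed.

For example, 7421:9 has θ = (6,10,12,16,18,22,28). Its equations leave v₁ and v₂ free, so $\dim\ker M^T=6-7+2=1$.

```
name      brackets                         x ; d  [squares]

31:1      123                              1 ; 3
421:1     123 134                          1,1 ; 3
5321:1    123 134 145                      3,4,3 ; 12
5321:2    123 134 145 235                  3,3,2,2 ; 11
532:1     123 134 235                      4,3,3 ; 12
521:2     124 135 245                      2,1,2 ; 7
52:1      124 135                          1,1 ; 4
51:2      125 345                          1,1 ; 4

64321:1   123 134 145 156                  2,3,3,2 ; 11
64321:2   123 134 145 156 236              14,15,18,8,15 ; 68
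64321:3   123 134 145 256 346              3,4,3,3,3 ; 12  [15=34]
64321:4   123 134 145 235 156 246          2,3,2,3,3,2 ; 13  [26=45]
64321:5   123 134 145 235 256 346          13,16,12,4,13,12 ; 52  [16=35]
6431:1    123 134 235 146                  1,1,1,1 ; 4
6431:2    123 134 235 146 256              4,5,5,4,4 ; 20
6431:3    123 134 235 156 246              4,5,5,4,4 ; 20  [25=34]
6321:2    124 145 156 236                  3,5,3,3 ; 15
6321:4    124 145 235 156 346              5,4,4,5,4 ; 20  [15=34]
632:2     124 145 136 246                  4,3,1,3 ; 13
632:3     124 145 235 136 246              4,3,1,1,3 ; 14
631:1     124 135 146                      2,1,2 ; 7
631:2     124 135 246                      3,3,4 ; 12
631:3     124 135 146 236                  2,1,2,1 ; 8
631:4     124 135 156 246                  2,3,2,3 ; 11
631:5     124 135 246 356                  1,1,1,1 ; 4
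631:6     124 135 256 346                  1,1,1,1 ; 4  [14=23]
63:1      124 135 236                      1,1,1 ; 5
621:3     125 156 346                      4,3,3 ; 12
62:3      125 136 246                      1,1,1 ; 5
62:4      135 245 126 346                  1,1,1,1 ; 6

754321:1  123 134 145 156 167              5,8,9,8,5 ; 37
754321:2  123 134 145 156 167 237          5,5,9,8,2,9 ; 34
754321:3  123 134 145 156 236 167 247      10,21,18,16,21,18,18 ; 100  [27=56]
75432:1   123 134 145 156 257 347          12,16,13,4,12,13 ; 52  [16=35]
75432:2   123 134 145 156 236 257 347      7,9,8,2,2,7,7 ; 31  [17=36]
75432:3   123 134 145 235 156 246 257 347  2,3,2,1,1,1,2,2 ; 10  [18=37] [26=45]
75421:1   123 134 235 146 167              3,3,5,5,4 ; 18
75421:2   123 134 235 146 167 257          35,68,95,106,54,88 ; 353
75421:3   123 134 235 146 267 347          13,16,4,13,12,12 ; 52  [16=45]
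75421:5   123 134 235 146 256 267 347      13,20,5,13,13,15,15 ; 65  [17=46]
7542:1    123 134 235 146 257              4,7,7,8,8 ; 28
7542:2    123 134 235 146 157 247          2,3,3,2,2,2 ; 12  [26=35]
7542:3    123 134 235 156 246 147 257      4,7,7,4,4,4,4 ; 28  [25=34]

74321:2   124 145 156 167 237              3,8,8,3,7 ; 27
74321:5   124 145 156 236 167 347          1,1,1,1,1,1 ; 5  [16=45]
74321:6   124 145 156 236 267 457          12,20,12,12,15,15 ; 60  [16=35]
74321:7   124 145 156 137 267 457          3,4,3,-2,3,3 ; 10  [16=35]
74321:10  124 145 156 236 137 267 457      12,20,12,12,-13,15,15 ; 47  [17=36]
7431:2    124 145 136 246 157              1,1,0,1,1 ; 4
7431:3    124 145 246 157 237              15,18,14,15,8 ; 68
7431:4    124 145 136 246 157 237          15,18,-1,14,15,8 ; 67
7431:5    124 135 245 146 257 347          3,2,2,2,3,2 ; 12  [16=25]
7431:6    124 145 235 136 246 157 347      3,2,2,-1,2,3,2 ; 11  [17=36]
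7431:9    124 145 136 246 167 257          2,3,2,3,3,3 ; 14  [26=45]
7431:10   124 145 235 136 246 157 267      2,4,3,3,4,5,5 ; 22  [36=47]
7431:11   124 135 245 146 236 157 267      2,3,4,4,3,5,5 ; 22  [36=47]
7431:12   124 145 136 246 157 267 347      2,2,2,2,1,3,1 ; 11  [17=36]

7421:1    124 135 146 167                  3,1,4,3 ; 13
7421:2    124 135 246 267                  3,6,7,6 ; 21
7421:3    124 135 146 167 237              6,1,10,6,6 ; 31
7421:4    124 135 146 167 247              9,5,8,5,8 ; 37
7421:5    124 135 246 147 267              3,5,6,1,5 ; 19
7421:6    124 135 146 167 357              7,3,8,3,8 ; 27
7421:7    124 135 246 267 357              6,9,11,6,9 ; 33
7421:8    124 135 246 157 267              3,12,13,9,9 ; 39
7421:9    124 135 146 236 167 347          5,-1,4,4,5,4 ; 19  [16=45]
7421:10   124 135 146 236 167 257          1,3,4,4,5,4 ; 19  [26=45]
7421:11   124 135 146 167 247 357          9,5,8,2,5,9 ; 34
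7421:12   124 135 146 167 257 347          9,7,8,2,9,7 ; 38  [16=25]
7421:13   124 135 246 147 267 357          24,40,48,-5,27,39 ; 139

742:1     124 135 146 247                  3,2,2,3 ; 11
742:2     124 135 246 147 237              6,4,6,4,1 ; 23
742:3     124 135 146 157                  1,1,1,1 ; 5
742:4     124 135 246 157                  3,6,7,6 ; 21
742:5     124 135 246 357                  3,3,4,4 ; 12
742:6     124 135 146 157 237              3,2,4,2,3 ; 16
742:7     124 135 246 157 237              6,12,14,12,-1 ; 41
742:8     124 135 146 157 247              8,8,5,5,9 ; 37
742:9     124 135 146 247 357              5,3,4,3,5 ; 18
742:10    124 135 146 257 347              5,4,4,5,4 ; 20  [15=24]
742:11    124 135 246 147 357              12,11,15,2,15 ; 47
742:12    124 135 246 257 347              5,5,4,4,4 ; 20  [15=24]
742:13    124 135 146 236 157 247          5,6,3,3,5,6 ; 29
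742:14    124 135 146 236 247 357          5,3,4,-1,3,5 ; 17
742:15    124 135 146 236 257 347          5,4,4,-1,5,4 ; 19  [16=25]
742:16    124 135 156 246 147 357          7,7,1,9,1,9 ; 29
742:17    124 135 156 246 257 347          3,3,2,2,2,3 ; 13  [16=25]
742:18    124 135 256 346 247 357          3,3,2,2,2,2 ; 12  [14=23]
741:1     124 135 236 147                  3,1,3,4 ; 13
741:2     124 135 236 157 247              5,9,5,8,8 ; 37
741:3     124 135 236 247 357              1,1,0,1,1 ; 4
741:4     124 135 236 257 347              1,1,0,1,1 ; 4  [15=24]
741:5     124 135 236 157 247 367          1,1,1,1,1,1 ; 6

7321:2    125 156 167 347                  6,7,3,6 ; 21
7321:5    125 156 167 257 347              8,8,3,3,7 ; 27
7321:7    125 136 256 147 267 357          9,7,8,2,9,7 ; 38  [16=25]
732:3     125 156 257 347                  7,6,3,6 ; 21
732:5     125 136 256 157 347              14,-1,12,6,12 ; 41
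732:6     125 156 236 147 257              4,3,2,2,3 ; 16
731:5     125 136 157 347                  4,1,3,3 ; 13
731:6     125 136 257 347                  3,2,3,2 ; 11
731:7     125 136 246 157                  3,1,3,4 ; 13
731:8     125 346 137 257                  1,1,0,1 ; 3
731:9     125 136 147 257                  3,3,1,4 ; 13
731:10    125 136 157 247                  1,1,1,1 ; 5
731:11    125 136 246 157 347              6,1,4,6,4 ; 23
731:12    125 146 236 137 257              3,3,1,1,4 ; 14
731:16    125 136 147 257 367              1,1,0,1,1 ; 4
731:17    125 136 157 247 367              8,8,5,5,9 ; 37
731:18    125 136 147 267 357              1,1,0,1,1 ; 4  [15=24]
731:19    125 346 157 367                  4,4,3,3 ; 12
731:20    125 146 236 167 357              4,4,4,5,5 ; 20  [15=34]
731:21    125 346 137 257 467              4,4,-1,3,3 ; 11
731:22    145 235 136 246 157 267          2,2,2,2,3,3 ; 12  [25=36]
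731:23    125 136 246 147 267 357          4,4,4,-1,5,5 ; 19  [16=25]
731:24    135 245 126 346 157 237 467      2,2,2,2,3,-1,3 ; 11  [25=37]

73:2      125 136 147                      1,1,1 ; 5
73:3      125 136 247                      1,2,2 ; 7
73:4      125 136 147 237                  1,1,1,1 ; 6
73:5      125 346 137 247                  2,2,1,1 ; 8
73:6      125 146 236 137 247              1,1,1,1,1 ; 7
73:7      145 235 136 246 127 347          1,1,1,1,1,1 ; 8
721:4     126 137 267 457                  4,1,3,3 ; 13
72:5      126 137 457                      2,1,2 ; 7
72:6      136 246 127 357                  1,2,1,2 ; 8
71:3      127 347 567                      1,1,1 ; 5
```
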